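\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\of}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ob}{\bar{\omega}}

\begin{document}
\title{\textbf{Symplectic involutions of holomorphic symplectic fourfolds with arbitrary Betti numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper deals with the fixed locus of a symplectic involution on an irreducible holomorphic symplectic fourfold, with no assumption on the Betti numbers or on the deformation type. We determine all the fixed loci which contain a surface. One of them is new: it consists of an abelian surface and 12 points.

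On a K3 surface a symplectic involution has 8 fixed points, by Nikulin \cite{Nik}. For fourfolds with $b_2=23$, Camere \cite{Ca} reduced the question to three numerical cases, and conjectured that the fixed locus is always a K3 surface with 28 points, never containing an abelian surface. Mongardi \cite{Mo1} proved this for fourfolds of $K3^{[2]}$ type. According to the recent preprint of Fu, Wang and Zheng \cite{FWZ}, these are all the fourfolds with $b_2=23$. Manifolds of Kummer type were treated by Kapfer--Menet \cite{KM}, who found a K3 surface and 36 points in dimension 4, and by Kamenova--Mongardi--Oblomkov \cite{KMO} in every dimension.

Sections \ref{IHS} and \ref{Lef} collect known facts, among them the Lefschetz formulas of \cite{Ca}. We add two tools to these. In Section \ref{At} we prove the inequality $(h^{2,1}+6)(c_4+216)\leq 3240$, which is an equality for both known deformation types. In Section \ref{secfix} we show that there is at most one fixed surface, and that its self-intersection satisfies a quadratic equation.

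The main result is Theorem \ref{main} in Section \ref{sympl}. If a surface is fixed, then either $b_2=23$ and the fixed locus is a K3 surface with 28 points, or $b_2=7$ and it is a K3 surface with 36 points or a complex torus with 12 points. A surface is always fixed unless $(b_2,b_3)$ is $(6,8)$ or $(8,0)$. For these two pairs an involution would have exactly 48 fixed points, and we have not been able to exclude this. No fourfold with such Betti numbers is known. A classification of fourfolds with $b_2\geq5$, whose announcement is reported in \cite[Section 1]{FWZ}, would rule them out. We use neither that announcement nor the theorem of \cite{FWZ}.

In Section \ref{Kum} we prove that the torus does occur. Thus Camere's conjecture is false without the hypothesis $b_2=23$, and the first of her three numerical cases is realized when $b_2=7$. More generally, symplectic involutions acting nontrivially on $H^2$ exist on manifolds of Kummer type of dimension $2n\geq 4$ exactly when $n$ is even. This corrects \cite[Theorem 7.5]{KM} and \cite[Section 3]{KMO}, where such involutions are said not to exist. Those proofs discard one action on $H^2$, taken from \cite{MTW} to be the only possible one, and ours is a different action. Their results on involutions acting trivially on $H^2$ are not affected. Finally, in Section \ref{Def} we show that the symplectic involutions of fourfolds of known type form exactly three deformation classes.

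\section{Irreducible holomorphic symplectic fourfolds}\label{IHS}

Let $X$ be an irreducible holomorphic symplectic fourfold, that is, a simply connected compact K\"ahler fourfold whose holomorphic 2-forms are the multiples of a symplectic form $\omega$. We write $b=b_2(X)$, $h=h^{2,1}(X)=b_3(X)/2$ and $e=\int_Xc_4(X)$.

\textbf{Betti and Chern numbers.} The integer $h$ is even, and Riemann--Roch gives
\begin{equation}\label{chern}
e=48+12b-6h,\qquad \int_Xc_2(X)^2=720+\frac e3 .
\end{equation}
By Guan's theorem \cite{Gu} (see also \cite[Lemma 4.1]{DHMV}), either $(b,h)=(23,0)$, or $3\leq b\leq 8$ and $e\geq-120$. Moreover $h=0$ if $b=8$.

\textbf{The Fujiki relations.} Up to the end of Section \ref{sympl} we rescale the Beauville--Bogomolov form $q$ by a positive real number, so that $\int_Xx^4=q(x)^2$ for $x\in H^2(X,\CC)$. There is a constant $\gamma$ with $\int_Xc_2(X)x^2=\gamma q(x)$. The formula of Hitchin and Sawon \cite{HS} (see \cite[Section 2]{BS}) says that $15\gamma^2=\int_X(7c_2^2-4c_4)$, that is,
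\begin{equation}\label{hs}
3\gamma^2=992-4b+2h .
\end{equation}

\textbf{The third cohomology.} This paragraph holds in any dimension. By Looijenga--Lunts and Verbitsky, the ring structure of $H^*(X,\RR)$ determines an action on it of $\mathfrak{so}(H^2(X,\RR),q)$, and this algebra contains the Weil operator (see \cite{LL}, \cite{GKLR}). As $H^{3,0}(X)=0$, all the coordinates of the weights of $H^3(X,\CC)$ are $\pm\frac12$, so $H^3(X,\CC)$ is a sum of spin or half-spin representations. Hence $H^3(X,\RR)$ is a module over the even Clifford algebra $Cl^+$ of $q$. For an isomorphism $f$ we have
\begin{equation}\label{cliff}
f^*(xy\cdot\xi)=(f^*x)(f^*y)\cdot f^*\xi\qquad(x,y\in H^2,\ \xi\in H^3).
\end{equation}
The simple complex $Cl^+$-modules have dimension 4 if $b=6$ and 8 if $b=7$.

\section{The Lefschetz formulas}\label{Lef}

Let $i$ be a symplectic involution of $X$, and let $\tau$ and $\rho$ be its traces on $H^{1,1}(X)$ and $H^{2,1}(X)$. The components of $\Fix(i)$ are smooth and symplectic \cite[Section 4]{Ca}. So $\Fix(i)$ consists of $N$ isolated points and of surfaces, each of which is a K3 surface or a complex torus. For such a surface $S$ we denote by $e_S\in\{24,0\}$ its Euler number. Its normal bundle $N_S$ is symplectic, and we put $\nu_S=\int_Sc_2(N_S)$.

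The Lefschetz numbers of $\of_X$ and $\Omega^1_X$ are $3$ and $\rho-2\tau$. The local terms of the holomorphic Lefschetz formula \cite{AS} are computed in \cite[Section 5]{Ca}, and they do not depend on $b$. An isolated point contributes $\frac1{16}$ and $-\frac14$ respectively, and a surface contributes $\frac1{48}(e_S+3\nu_S)$ and $\frac14(\nu_S-e_S)$. Therefore
\begin{equation}\label{lef}
N=48-\sum_S\Big(\nu_S+\frac{e_S}3\Big),\qquad
2\tau-\rho=\frac14\Big(N+\sum_S(e_S-\nu_S)\Big).
\end{equation}

\begin{lem}\label{traces}
If $i^*\neq\id$ on $H^2(X,\RR)$, then $\rho=0$ and $|\tau|\leq b-4$. If $i^*=\id$ on $H^2(X,\RR)$, then $\tau=b-2$, and the dimensions of the eigenspaces of $i^*$ in $H^{2,1}(X)$ are divisible by $2$ when $b=6$ and by $4$ when $b=7$.
\end{lem}
\textbf{Proof.} In the first case choose non-isotropic classes $x,y$ with $i^*x=x$ and $i^*y=-y$. By (\ref{cliff}) the invertible element $xy\in Cl^+$ anticommutes with $i^*$ on $H^3$, so the trace $2\rho$ vanishes. There is an invariant K\"ahler class, so both eigenvalues occur in $H^{1,1}(X)$ and $|\tau|\leq b-4$. In the second case the eigenspaces of $i^*$ in $H^3(X,\CC)$ are $Cl^+$-submodules, and half of each lies in $H^{2,1}(X)$.\qed

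\section{The Atiyah class}\label{At}

The aim of this section is the following bound, which does not involve an involution.

\begin{pro}\label{bound}
Every irreducible holomorphic symplectic fourfold satisfies
\[(h+6)(e+216)\leq3240 .\]
In particular either $h\leq4$ or $(b,h)=(3,6)$.
\end{pro}

Guan's bounds come from the Hodge--Riemann relations applied to $c_2(X)$. We apply similar relations to a class with coefficients in a vector bundle. Write $\Omega^2_X=\of_X\omega\oplus W$, where $W$ is the orthogonal complement of $\omega$ for the wedge product. It is an orthogonal bundle of rank 5, and $\dim H^1(X,W)=h$.

Fix a Ricci-flat K\"ahler metric; its holonomy is $Sp(2)$. For $V=TX$ or $W$, write the curvature of $V$ in a local frame as $dz^k\wedge a_k$, summing over repeated indices. The $a_k$ are $(0,1)$-forms with values in $\mathrm{End}(V)$, and they represent the Atiyah class. Let $\ep^{kl}$ be the bivector dual to $\omega$. For $V=TX$ we have $(a_k)^p_l=\alpha^p_{kl}=\ep^{pr}\alpha_{rkl}$ with $\alpha_{rkl}$ totally symmetric. The cohomological Bianchi identity \cite[Section 1]{Ka} reads
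\begin{equation}\label{bianchi}
a_ka_l+a_la_k=\pm\,\alpha^p_{kl}a_p\quad\text{in }H^2(X,S^2\Omega^1_X\otimes\mathrm{End}(V)),
\end{equation}
where the sign depends on conventions and will not matter. Put
\[t^V_{kl}=\tr(a_ka_l),\qquad C_V=\ep^{kl}a_ka_l,\qquad t=t^{TX}.\]
The tensor $t^V$ is skew and represents a universal multiple of $c_2(V)$. Directly from the definitions,
\begin{equation}\label{tc}
t_{rs}=-\ep^{km}\ep^{ln}\alpha_{rkl}\alpha_{smn},\qquad (C_{TX})^m_l=-\ep^{mr}t_{rl}.
\end{equation}
We also need the Rozansky--Witten classes \cite{RW}
\[\Theta=\ep^{kl}t_{kl}\in H^2(\of_X),\qquad R=\ep^{km}\ep^{ln}t_{kl}t_{mn}\in H^4(\of_X).\]
The next computation follows the method of \cite{HS}.

\begin{lem}\label{ratio}
In $H^4(\of_X)$ we have $(\tr C_W)^2\neq0$ and $\tr(C_W^2)=y\,(\tr C_W)^2$, where $y=\dfrac{216+e}{3024-e}$.
\end{lem}
\textbf{Proof.} Let $u_{klmn}=\tr(a_ka_la_ma_n)$, so that $u_{klmn}=-u_{lmnk}$, and set
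\[P_V=\tr(C_V^2)=\ep^{kl}\ep^{mn}u_{klmn}=\ep^{kn}\ep^{lm}u_{klmn},\qquad Q_V=\ep^{km}\ep^{ln}u_{klmn}.\]
Using (\ref{bianchi}) twice and then (\ref{tc}), we find
\begin{align*}
2(P_V+Q_V)&=\ep^{km}\ep^{ln}\tr\big((a_ka_l+a_la_k)(a_ma_n+a_na_m)\big)\\
&=-\ep^{km}\ep^{ln}\alpha^p_{kl}\alpha^q_{mn}t^V_{pq}=\ep^{pr}\ep^{qs}t_{rs}t^V_{pq}.
\end{align*}
Let $p_k(V)$ be the $k$-th power sum of the Chern roots of $V$, and $p_k=p_k(TX)$. If $\pm x_1,\pm x_2$ are the roots of $TX$, those of $W$ are $0$ and $\pm x_1\pm x_2$. Hence $p_2(W)=2p_2$ and $p_4(W)=3p_2^2-4p_4$. Thus $t^W=2t$ in cohomology, which gives
\[\tr C_W=2\Theta,\qquad P_{TX}+Q_{TX}=R/2,\qquad P_W+Q_W=R.\]

The contraction $\Pf=\ep^{kl}\ep^{mn}-\ep^{km}\ep^{ln}+\ep^{kn}\ep^{lm}$ is totally skew and trivializes $\Omega^4_X$. We can therefore identify $H^4(\of_X)$ with $\CC$ in such a way that
\[\int_Xp_4(V)=\Pf(u)=2P_V-Q_V,\qquad \int_Xp_2^2=\Pf(t_{kl}t_{mn})=\Theta^2-2R.\]
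By (\ref{tc}) we have $P_{TX}=R$, so $\int_Xp_4=\frac52R$. For $W$ we then get $3P_W-R=3(\Theta^2-2R)-10R$, that is, $P_W=\Theta^2-5R$. Finally $p_2=-2c_2$ and $p_4=2c_2^2-4c_4$, so (\ref{chern}) gives
\[R=576-\tfrac43e,\qquad\Theta^2=4032-\tfrac43e,\qquad P_W=1152+\tfrac{16}3e.\]
Since $e\leq324$ we have $\Theta^2\neq0$, and $P_W/4\Theta^2=y$.\qed\\

The bundle $\wedge^{0,1}$ has a parallel quaternionic structure $j$, which we extend to an antilinear automorphism of the algebra $\wedge^{0,*}$. Rescale $\omega$ so that $\ob=\xi_1\wedge j\xi_1+\xi_2\wedge j\xi_2$ for a unitary frame $\xi_1,j\xi_1,\xi_2,j\xi_2$. Let $F$ be either $W$ or the bundle $S^2_0W$ of its traceless symmetric endomorphisms. Then $F$ is the complexification of a Euclidean bundle $F_\RR$, associated with a nontrivial irreducible real representation of $Sp(2)$. We let $j$ act on $\wedge^{0,*}\otimes_\RR F_\RR$ through the first factor. We write $\langle\ ,\ \rangle$ for the complex bilinear pairing of $F$-valued forms given by the wedge product and the Euclidean structure.

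The next lemma is a case of Verbitsky's Hodge theory for hyperholomorphic bundles \cite{Ve}; we include the proof.

\begin{lem}\label{hr}
The operator $j$ preserves harmonic $F$-valued forms. Moreover:
\begin{enumerate}
\item for harmonic $(0,1)$-forms $\beta,\beta'$, the class $\langle\beta,j\beta'\rangle\in H^2(\of_X)$ is $\ob$ times a fixed positive multiple of their $L^2$ product;
\item for a $\bar\partial$-closed $(0,2)$-form $x$ with $jx=x$, the class $\langle x,x\rangle\in H^4(\of_X)$ is a nonpositive real multiple of $\ob^2$.
\end{enumerate}
\end{lem}
\textbf{Proof.} The bundle $\wedge^{0,*}$ is the spinor bundle, and $\sqrt2(\bar\partial+\bar\partial^*)$ is the Dirac operator twisted by $F$. By the Lichnerowicz formula its square is $\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is given by the curvature of $F$. This curvature is a section of $\mathfrak{sp}(2)\otimes\mathfrak{so}(F_\RR)$, whose first factor acts on $\wedge^{0,*}$ by the holonomy representation. So the Laplacian, and with it the harmonic projection, commutes with $j$ and with the orthogonal projection onto $\ob\otimes F$. Also $\mathcal R$ vanishes on $\ob\otimes F$.

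The class of a $\bar\partial$-closed scalar $(0,2k)$-form is its $L^2$ projection onto $\ob^k$. The component of $\xi\wedge j\xi$ along $\ob$ is $\frac12|\xi|^2\ob$ for $\xi\in\wedge^{0,1}$, and this proves 1.

In 2 we may assume $x$ harmonic. Its component in $\ob\otimes F$ is harmonic, hence parallel, hence zero. So the coefficients of $x$ in an orthonormal frame of $F_\RR$ are $j$-invariant $(0,2)$-forms orthogonal to $\ob$. Such forms make up an irreducible real representation of $Sp(2)$. On it $\eta\mapsto\eta^2/\ob^2$ is an invariant real quadratic form, with value $-1$ at $\xi_1\wedge j\xi_1-\xi_2\wedge j\xi_2$. It is thus negative definite.\qed\\

\textbf{Proof of Proposition \ref{bound}.} We construct two $j$-invariant $\bar\partial$-closed $(0,2)$-forms with values in the symmetric endomorphisms of $W$.

\textbf{The form $C$.} The form $C_W$ is symmetric, because the $a_k$ are skew matrices of 1-forms. The curvature of $W$ lies in $\mathfrak{sp}(2)\otimes\mathfrak{so}(W_\RR)$. A suitable parallel isomorphism $\wedge^{1,0}\cong\wedge^{0,1}$ identifies $\mathfrak{sp}(2)\subset\wedge^{1,0}\otimes\wedge^{0,1}$ with the fixed part of $j\otimes j$ in $S^2\wedge^{0,1}$. It turns $\ep$ into a constant multiple of a skew form which is real with respect to $j$. Hence a nonzero constant multiple $C$ of $C_W$ is $j$-invariant. By Lemma \ref{ratio}, in cohomology,
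\[\tr C=c\,\ob,\qquad\tr(C^2)=yc^2\,\ob^2,\qquad c\in\RR\setminus\{0\}.\]

\textbf{The form $M$.} Since $j^2=-1$ on $(0,1)$-forms, Lemma \ref{hr} gives a harmonic basis $\beta_r$, $\beta_r'=j\beta_r$ ($1\leq r\leq h/2$) of $H^1(X,W)$ such that, in cohomology,
\[\langle\beta_r,\beta_s'\rangle=-\langle\beta'_s,\beta_r\rangle=\delta_{rs}\ob,\qquad\langle\beta_r,\beta_s\rangle=\langle\beta_r',\beta_s'\rangle=0.\]
The form $M=\sum_r(\beta_r\otimes\beta'_r-\beta'_r\otimes\beta_r)$ is symmetric and $j$-invariant. We have $\tr M=h\ob$ and
\[\tr(M^2)=2\sum_{r,s}\big(\langle\beta_r,\beta'_s\rangle\langle\beta'_r,\beta_s\rangle-\langle\beta_r,\beta_s\rangle\langle\beta'_r,\beta'_s\rangle\big)=-h\,\ob^2.\]
The product with the Atiyah class $H^1(W)\to H^2(\Omega^1_X\otimes W)$ is zero. Indeed, it is the coboundary of the sequence of 1-jets, which splits as a sequence of sheaves of vector spaces. Hence $C\beta=0$ in $H^3(W)$ for all $\beta\in H^1(W)$, and $\tr(CM)=0$.

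\textbf{The inequality.} In units of $\ob^2$, the Gram matrix of the traceless parts of $C$ and $M$ is
\[\begin{pmatrix}c^2(y-\frac15)&-\frac15ch\\[2pt]-\frac15ch&-h-\frac15h^2\end{pmatrix}.\]
It is negative semidefinite by Lemma \ref{hr}. Looking at the determinant if $h>0$, and at the first entry if $h=0$, we get $y(h+5)\leq1$. This is the stated inequality.

If $b\leq8$ then $e\geq-120$, so $h\leq27$. By (\ref{chern}) the inequality reads $(h+6)(44+2b-h)\leq540$. For $7\leq h\leq27$ the left side is at least $(h+6)(50-h)\geq559$. For $h=6$ the inequality forces $b=3$. As $h$ is even, we are done.\qed

\section{Fixed surfaces}\label{secfix}

We return to the involution $i$.

\begin{pro}\label{surf}
The locus $\Fix(i)$ contains at most one surface. If $S$ is such a surface, then $\nu_S>0$ and
\begin{equation}\label{key}
(e_S+3\nu_S)^2=\gamma^2\nu_S .
\end{equation}
\end{pro}
\textbf{Proof.} Let $\tilde X$ be the blow-up of $X$ along all the fixed surfaces, with exceptional divisors $E_S$, and let $Y=\tilde X/i$. Near the image of $E_S$, the space $Y$ is locally the product of $\CC^2$ with the minimal resolution of $\CC^2/\pm1$. So $Y$ is a compact K\"ahler orbifold with isolated singularities, and the holomorphic 2-forms on its smooth locus are the multiples of a symplectic form. Such orbifolds satisfy the Fujiki relation \cite[Theorem 3.17]{Me}: there is a quadratic form $q'$ on $H^2(Y,\RR)=H^2(\tilde X,\RR)^i$ with $\int_{\tilde X}x^4=q'(x)^2$. We choose its sign so that it extends $q$ on $H^2(X,\RR)^i$.

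For $x\in H^2(X,\RR)^i$ we have
\[x^3E_S=0,\qquad x^2E_S^2=-\int_Sx^2,\qquad E_S^4=\nu_S.\]
Put $s=-q'(E_S)/3$. Polarizing the Fujiki relation, we obtain in turn $q'(x,E_S)=0$ and
\begin{equation}\label{s}
\int_Sx^2=s\,q(x),\qquad\nu_S=9s^2.
\end{equation}
Taking for $x$ a K\"ahler class we see that $s>0$. Two distinct fixed surfaces $S,S'$ would be disjoint, and would give the contradiction
\[0=3E_S^2E_{S'}^2=q'(E_S)q'(E_{S'})+2q'(E_S,E_{S'})^2>0.\]

Now take the Ricci-flat metric in an invariant K\"ahler class, and restrict to $S$ the form
\[\Theta=-\ep^{rs}\ep^{km}\ep^{ln}\alpha_{rkl}\alpha_{smn}.\]
In a frame adapted to $TX_{|S}=TS\oplus N_S$ the bivector $\ep$ is block diagonal. By invariance, $\alpha_{rkl}$ restricts to zero when an odd number of its indices are normal. The components with $r$ tangent are those of the curvatures of $TS$ and $N_S$. So in a nonzero term either the three contracted pairs of indices are all tangent, or exactly one is, which can happen in three ways.

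Denote by $\Lambda$ the contraction with the symplectic form, on $X$ or on $S$, normalized by $\Lambda\omega=n$ in dimension $2n$. We have just shown that
\[(\Lambda c_2(X))_{|S}=\Lambda\big(c_2(S)+3c_2(N_S)\big)\quad\text{in }H^2(\of_S).\]
Write $\Lambda c_2(X)=\theta\ob$. Since $n\,\eta\wedge\omega^{n-1}=(\Lambda\eta)\omega^n$ for every $(2,0)$-form $\eta$, it follows that
\[2\int_Xc_2(X)\omega\ob=\theta\int_X\omega^2\ob^2,\qquad e_S+3\nu_S=\theta\int_S\omega\ob.\]
Let $w=q(\omega,\ob)$. The first equality is $2\gamma w=\frac23\theta w^2$, so $\theta w=3\gamma$. The second becomes $e_S+3\nu_S=3\gamma s$. Squaring and using (\ref{s}) we get (\ref{key}).\qed

\section{Symplectic involutions}\label{sympl}

We can now prove the main result.

\begin{teo}\label{main}
Let $i$ be a symplectic involution of an irreducible holomorphic symplectic fourfold $X$. Let $\tau$ be its trace on $H^{1,1}(X)$ and $N$ the number of its isolated fixed points. If $(b_2,b_3)$ is neither $(6,8)$ nor $(8,0)$, then $\Fix(i)$ contains exactly one surface $S$, and one of the following holds:
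\begin{enumerate}
\item $(b_2,b_3)=(23,0)$, $\tau=5$, $N=28$ and $S$ is a K3 surface;
\item $(b_2,b_3)=(7,8)$, $\tau=5$, $N=36$ and $S$ is a K3 surface;
\item $(b_2,b_3)=(7,8)$, $\tau=-3$, $N=12$ and $S$ is a complex torus.
\end{enumerate}
Each of the three cases occurs on a projective fourfold. If $(b_2,b_3)$ is $(6,8)$ or $(8,0)$, then $i$ acts trivially on $H^2(X,\RR)$ and $\Fix(i)$ consists of $48$ points.
\end{teo}
\textbf{Proof.} Put $m=3\gamma^2$. By (\ref{hs}) and Proposition \ref{bound}, either $b=23$ and $m=900$, or $b\leq8$ and $960\leq m\leq992$.

\textbf{The self-intersection.} Suppose that there is a fixed surface $S$. It is unique by Proposition \ref{surf}, and $\nu=\nu_S$ is a positive integer. If $S$ is a torus, (\ref{key}) says that $m=27\nu$, which forces $m=972$ and $\nu=36$.

If $S$ is a K3 surface, (\ref{key}) says that $m=27(\nu+8)^2/\nu$. For $m=900$ the roots are $12$ and $16/3$. The right side is a convex function of $\nu>0$, and its values at $\nu=3,4,5,15,16,17$ are
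\[1089,\quad972,\quad912\tfrac35,\quad952\tfrac15,\quad972,\quad992\tfrac{11}{17}.\]
So for $b\leq8$ we must have $m=972$ and $\nu\in\{4,16\}$. With (\ref{lef}) we obtain the following list.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$S$&$m$&$\nu$&$N$&$2\tau-\rho$\\
\hline
K3&900&12&28&10\\
K3&972&4&36&14\\
K3&972&16&24&8\\
torus&972&36&12&$-6$\\
\hline
\end{tabular}
\end{center}

\textbf{The traces.} In the first line $b=23$ and $\rho=0$, so we are in case 1. In the other lines $h=2b-10$ by (\ref{hs}), so $(b,h)$ is $(5,0)$, $(6,2)$ or $(7,4)$. We apply Lemma \ref{traces}.

If $i^*\neq\id$ on $H^2$, then $|2\tau-\rho|\leq2(b-4)\leq6$. Only the last line is possible, with $b=7$ and $\tau=-3$. This is case 3.

If $i^*=\id$ on $H^2$, then $\tau=b-2$ and $\rho=\pm h$, so $2\tau-\rho$ is $6$ or $4b-14$. Only the second line is possible, with $b=7$. This is case 2.

\textbf{Finite fixed loci.} If no surface is fixed, (\ref{lef}) gives $N=48$ and $2\tau-\rho=12$. This is impossible for $b=23$, where $\rho=0$ and $\tau$ is odd. So $b\leq8$, and Lemma \ref{traces} shows that $i^*=\id$ on $H^2$ and $\rho=2b-16$. In particular $h\geq16-2b$, and Proposition \ref{bound} excludes $b\leq5$. For $b=7$ we would have $\rho=-2$, whereas $\rho$ is divisible by 4. Hence $(b,h)$ is $(6,4)$ or $(8,0)$.

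\textbf{Existence.} Case 1 is realized by the examples of \cite{Ca}. Case 2 is realized by $-\id$ on the generalized Kummer fourfold of an abelian surface, since it acts trivially on $H^2$. Theorem \ref{kummer} below gives a projective fourfold of Kummer type with a symplectic involution acting nontrivially on $H^2$, and by what we have proved this is in case 3.\qed

\begin{cor}
Let $X$ be an irreducible holomorphic symplectic fourfold.
\begin{enumerate}
\item A symplectic involution of $X$ fixes a two-dimensional torus pointwise if and only if $b_2(X)=7$ and it acts nontrivially on $H^2(X,\ZZ)$.
\item Unless $(b_2,b_3)$ is $(23,0)$, $(8,0)$, $(7,8)$ or $(6,8)$, every finite group of symplectic automorphisms of $X$ has odd order.
\end{enumerate}
\end{cor}

\section{Manifolds of Kummer type}\label{Kum}

In this section $X$ is deformation equivalent to a generalized Kummer variety $K_n(A)$ of dimension $2n\geq4$, so that $b_2=7$ and $b_3=8$. The form $q$ now has its usual integral normalization, and its signature is $(3,4)$. There is an identification $H^2(X,\ZZ)=v^\perp\subset\tilde\Lambda=U^{\oplus4}$, with $v$ primitive and $v^2=2n+2$. Up to isometries of $\tilde\Lambda$ it is canonical and compatible with parallel transport \cite{Wi}. We shall use the following results.

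\textbf{Monodromy} (\cite{Ma2}, \cite{Mo2}). An isometry $g$ of $v^\perp$ is a monodromy operator if and only if it preserves the orientation of positive 3-spaces and acts on the discriminant group as multiplication by $\det g$. It then extends to $\tilde\Lambda$ by $v\mapsto(\det g)v$.

\textbf{The Torelli theorem} (Huybrechts, Verbitsky, Markman; see \cite{Ma1}). The period map is surjective on each component of the moduli space of marked manifolds. A parallel transport operator which is a Hodge isometry and sends a K\"ahler class to a K\"ahler class is induced by an isomorphism.

\textbf{Walls} (\cite{Yo}, \cite[Theorem 2.9]{KLM}, \cite{AV}, \cite[Section 5]{Ma1}). A class $D\in v^\perp$ of negative square is a wall class if
\begin{equation}\label{wall}
v=w+w',\qquad w^2\geq0,\quad w'^2\geq0,\quad(w,w')>0
\end{equation}
for some $w,w'\in\tilde\Lambda\cap(\QQ v+\QQ D)$. The hyperplanes orthogonal to the wall classes of type $(1,1)$ cut the positive cone into open chambers. These are exactly the K\"ahler cones of the marked manifolds with the given period in the given component.

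\textbf{Automorphisms acting trivially on $H^2$} (\cite{BNS}, \cite[Theorem 2.1]{HT}). They form a group $\Aut_0(X)$ which deforms with $X$, and for $K_n(A)$ this group is $A[n+1]\rtimes\{\pm\id\}$. We call translations the elements of the first factor.\\

The $Cl^+$-module $H^3(X,\RR)$ is absolutely simple, so $\Aut_0(X)$ acts on it by signs. The element $-\id$ acts by $-1$, since $H^3(K_n(A),\QQ)\cong H^3(A,\QQ)\oplus H^1(A,\QQ)$. When $n$ is even the translations have odd order, so they are exactly the elements of $\Aut_0(X)$ acting trivially on $H^3$. As in \cite{KM}, we use $H^3$ to detect the order of an automorphism.

\begin{lem}\label{spin}
Let $f$ be an automorphism of $X$ acting on $H^2(X,\RR)$ as an involution $g$, whose $(-1)$-eigenspace is negative definite of dimension $r>0$. Let $z\in Cl^+$ be the product of an orthogonal basis $u_1,\dots,u_{2k}$, with $q(u_l)=\pm1$, of the even-dimensional eigenspace of $g$. Then $f^*=\pm z$ on $H^3(X,\RR)$. Moreover $z^2=1$ if $r=4$, and $z^2=-1$ if $r=2$ or $3$.
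\end{lem}
\textbf{Proof.} We have $z^2=(-1)^k\prod q(u_l)$. The eigenspace has signature $(0,2)$, $(3,1)$, $(0,4)$ for $r=2,3,4$, which gives the last assertion. Conjugation by $z$ acts as $\pm g$ on $H^2(X,\RR)$, hence as $g$ on $Cl^+$. By (\ref{cliff}) the operator $z^{-1}f^*$ commutes with $Cl^+$, so it is a real scalar. This scalar is $\pm1$, because $z^2=\pm1$ and $f^*$ preserves a lattice.\qed\\

Let $D_4\subset\ZZ^4$ be the lattice of vectors with even coordinate sum. Its dual $D_4^\vee$ consists of the vectors whose coordinates are all in $\ZZ$ or all in $\frac12+\ZZ$.

\begin{teo}\label{kummer}
Let $n\geq2$. There is a manifold of Kummer type of dimension $2n$ with a symplectic involution acting nontrivially on $H^2$ if and only if $n$ is even. The manifold can then be chosen projective. For every such involution the anti-invariant lattice $L\subset H^2(X,\ZZ)$ is isometric to $D_4(-1)$.
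\end{teo}
\textbf{Proof. The construction.} Let $n$ be even. Then $2n+1\equiv1\pmod4$ is a sum of three squares, so there is a vector $v=(v_1,v_2,v_3,1)\in D_4$ with $v^2=2n+2$. Exactly two of its coordinates are odd, hence
\begin{equation}\label{prim}
\QQ v\cap D_4^\vee=\ZZ v.
\end{equation}
Gluing $D_4$ and $L=D_4(-1)$ along their discriminant groups we get an even unimodular lattice of signature $(4,4)$, that is, $\tilde\Lambda$. Primitive vectors of $\tilde\Lambda$ with the same square are equivalent, so we may identify $(\tilde\Lambda,v)$ with the pair attached to $K_n(A)$.

Since $2L^\vee\subset L$, the map equal to $\id$ on $D_4$ and to $-\id$ on $L$ is an isometry of $\tilde\Lambda$. It fixes $v$. Its restriction $g$ to $v^\perp$ has determinant 1 and fixes the positive definite lattice $\Pi=v^\perp\cap D_4$ of rank 3. So $g$ is a monodromy operator.

The lattice $L$ contains no wall class. Indeed, by (\ref{prim}) every $w\in\tilde\Lambda\cap(\QQ v+L_\QQ)$ projects to an integral multiple of $v$ in $D_4^\vee$, so $v^2$ divides $(w,v)$. On the other hand (\ref{wall}) implies $0<(w,v)<v^2$.

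Choose a marked manifold $X$, in the component of $K_n(A)$, whose period is an oriented rational plane in $\Pi_\RR$. Let $\kappa\in\Pi$ be a class of the positive cone orthogonal to this plane. An integral $(1,1)$-class orthogonal to $\kappa$ belongs to $L$, so $\kappa$ lies on no wall. We can therefore choose $X$ so that $\kappa$ is K\"ahler, and then $X$ is projective. By the Torelli theorem $g$ is induced by an automorphism $f$, which is symplectic.

By Lemma \ref{spin} the element $f^2\in\Aut_0(X)$ acts trivially on $H^3$, so it is a translation and $f^{2(n+1)}=\id$. As $n+1$ is odd, $i=f^{n+1}$ is a symplectic involution inducing $g$.

\textbf{The converse.} Let $i$ be a symplectic involution with $L\neq0$. The lattice $L$ is orthogonal to $\omega$ and to an invariant K\"ahler class. So it is negative definite and contains no wall class. By Lemma \ref{spin} its rank is 1 or 4. Extend $i^*$ to $\tilde\Lambda$; the two eigenlattices are even and 2-elementary.

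If $L$ has rank 1, then $v\mapsto-v$. The anti-invariant lattice of $\tilde\Lambda$ has signature $(1,1)$, so it is $U$, $U(2)$ or $\langle2\rangle\oplus\langle-2\rangle$. Write $v=(k,l)$ in the standard basis. In the first two cases take $w=(k,0)$. In the third we may assume $k>l>0$, as $v$ is primitive and $v^2>2$, and we take $w=(l,l)$. In each case $w$ and $v-w$ satisfy (\ref{wall}), a contradiction.

So $L$ has rank 4, and $v$ lies in its orthogonal complement $L^\perp\subset\tilde\Lambda$. The even positive definite 2-elementary lattices of rank 4 are $\langle2\rangle^{\oplus4}$ and $D_4$. Having the same discriminant, $L^\perp$ and $L(-1)$ are isometric to the same one of them.

Suppose that $v/2\in(L^\perp)^\vee$. Then $w=v/2+x\in\tilde\Lambda$ for some $x\in L^\vee$, and $x\notin L$ because $v$ is primitive. For both lattices we can change $x$ modulo $L$ so that $-2\leq x^2<0$. Put $w'=v/2-x$. The even integer $w^2=w'^2$ is greater than $-2$, and $(w,w')=v^2/4-x^2>0$. So $2x\in L$ is a wall class, which is impossible.

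Hence $v/2\notin(L^\perp)^\vee$. This excludes $\langle2\rangle^{\oplus4}$. It also excludes $4\mid v^2$, since the coordinates of a vector of $D_4$ with square divisible by 4 all have the same parity. Thus $L\cong D_4(-1)$ and $n$ is even.\qed

\begin{rem}
For $n=2$ the absence of walls can also be read from the list in \cite[Section 1.2]{MTW}: primitive wall classes have square $-6$ and divisibility $2$, $3$ or $6$. The vectors of square $-6$ in $D_4(-1)$ are the signed permutations of $(2,1,1,0)$, and they have divisibility $1$.
\end{rem}

\begin{rem}
For $n=2$, the orbifold $Y$ in the proof of Proposition \ref{surf} is a symplectic orbifold with $12$ singular points, $b_2(Y)=3+1=4$ and $b_3(Y)=4+4=8$. The map $Y\to X/i$ contracts a divisor onto a torus.
\end{rem}

\section{Deformations}\label{Def}

For the known fourfolds the fixed locus determines the pair $(X,i)$ up to deformation.

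\begin{pro}
The pairs $(X,i)$, where $X$ is a fourfold of $K3^{[2]}$ or Kummer type and $i$ is a symplectic involution, form exactly three deformation classes, one for each case of Theorem \ref{main}.
\end{pro}
\textbf{Proof.} The three cases occur for these fourfolds and are distinguished by $N$. Case 1 is a single class by \cite{Mo1}. In case 2 we have $i\in\Aut_0(X)$, so the pair deforms to $K_2(A)$ with an involution in $A[3]\rtimes\{\pm\id\}$. All these involutions are conjugate to $-\id$ (compare \cite{KM}).

Let $(X,i)$ and $(X',i')$ be in case 3, with anti-invariant lattices $L$ and $L'$. By Lemma \ref{spin} we can orient $L$ and $L'$ so that $i^*$ and $i'^*$ act on $H^3$ as the products of oriented orthonormal bases of $L_\RR$ and $L'_\RR$.

For both pairs, $\tilde\Lambda$ is a gluing of $D_4$ and $D_4(-1)$, and we may assume $v=(2,1,1,0)$. The group $O(D_4)$ induces every automorphism of $D_4^\vee/D_4$, so there is an isometry $\varphi:H^2(X',\ZZ)\to H^2(X,\ZZ)$ with $\varphi(L')=L$.

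Let $r_x$ be the reflection in a root $x$ of $L$, and $r_y$ the reflection in $y=(0,1,-1,0)\in\Pi$. The only automorphisms of the discriminant group $\ZZ/6\ZZ$ are $\pm1$. So, after composing with $-\id$ or $r_x$ or both if necessary, $\varphi$ is a parallel transport operator. The isometry $-r_xr_y$ is a monodromy operator which preserves $L$ and reverses its orientation. Hence we may also assume that $\varphi$ respects the orientations of $L'$ and $L$.

The involution $i'$ is holomorphic and symplectic on every member of the twistor family of an invariant K\"ahler class. The periods of this family are all the oriented planes of the invariant 3-space. Moving in it, we may assume that $\varphi$ is a Hodge isometry. Since $\varphi$ respects the orientations of the invariant 3-spaces, it then sends an invariant K\"ahler class to a K\"ahler class. So $\varphi$ is induced by an isomorphism $\psi:X\to X'$.

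The involutions $i$ and $\psi^{-1}i'\psi$ agree on $H^2$, and by (\ref{cliff}) they agree on $H^3$. Their product is thus a translation. It has odd order, so the two involutions are conjugate.\qed

\end{document}
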